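\documentclass[a4paper,11pt]{amsart}

\usepackage[T1]{fontenc}
\usepackage{amssymb,mathtools,enumitem}
\usepackage[hidelinks]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{claim}[theorem]{Claim}

\newcommand{\cF}{\mathcal{F}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\bbC}{\mathbb{C}}
\newcommand{\bbN}{\mathbb{N}}
\newcommand{\bbR}{\mathbb{R}}
\newcommand{\e}{\varepsilon}
\renewcommand{\phi}{\varphi}
\DeclareMathOperator{\Proj}{Proj}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\re}{Re}

\title{Continuous Selection of Unitaries in von Neumann Algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

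\begin{document}

\begin{abstract}
We determine the von Neumann algebras in which pointwise Murray--von Neumann equivalence, or subequivalence, of strongly continuous families of projections can always be implemented continuously. They are exactly the direct products of $\sigma$-finite algebras each of which is diffuse or one-dimensional. Nothing is assumed about the parameter space. This extends theorems of Farah--Vaccaro and Jekel--Ryder--White on II$_1$ factors, and it covers all $\sigma$-finite factors of types II$_\infty$ and III. We apply the result to cross-sections for quotients of unitary groups. The proof pushes a contraction towards an extreme point of the unit ball by weakly small perturbations.
\end{abstract}

\maketitle

\section{Introduction}

The relations $p\sim q$ and $p\precsim q$ between projections of a von Neumann algebra $\cM$ are witnessed by partial isometries, and the witnesses are far from unique. Suppose that $p(x)$ and $q(x)$ depend continuously on a point $x$ of a topological space $X$, and that they are equivalent for each $x$. Can the witnesses be chosen continuously?

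Throughout the paper, a bounded $\cM$-valued function is called \emph{continuous} if it is continuous for the $\sigma$-strong$^*$ topology, and \emph{strongly continuous} if it is continuous for the $\sigma$-strong topology. The two notions agree for self-adjoint and for unitary values. If $\cM$ has a faithful normal tracial state $\tau$, both mean continuity for the norm $\|a\|_{2,\tau}=\tau(a^*a)^{1/2}$. The question has three natural versions, each understood as a statement about all continuous functions $p,q\colon X\to\Proj(\cM)$.
\begin{enumerate}[label=(C\arabic*)]
\item\label{C1} If $p(x)\precsim q(x)$ for all $x$, then there is a strongly continuous $v\colon X\to\cM$ with $v^*v=p$ and $vv^*\le q$.
\item\label{C2} If $p(x)\sim q(x)$ for all $x$, then there is a continuous $v\colon X\to\cM$ with $v^*v=p$ and $vv^*=q$.
\item\label{C3} If $p(x)$ and $q(x)$ are unitarily equivalent for all $x$, then there is a continuous $u\colon X\to\cU(\cM)$ with $upu^*=q$.
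\end{enumerate}
Our main result says for which algebras these statements are true.

\begin{theorem}\label{thm:main}
The following are equivalent for a von Neumann algebra $\cM$.
\begin{enumerate}[label=(\alph*)]
\item\label{a} $\cM$ is a direct product of $\sigma$-finite von Neumann algebras, each of which is diffuse or isomorphic to $\bbC$.
\item\label{b} \ref{C1}, \ref{C2} and \ref{C3} hold for every topological space $X$.
\item\label{c} For every compact Hausdorff space $X$ of covering dimension at most $2$, at least one of \ref{C1}, \ref{C2} and \ref{C3} holds.
\end{enumerate}
\end{theorem}

The precedents for Theorem \ref{thm:main} concern a II$_1$ factor $\cM$ and a compact Hausdorff space $X$. Factors with property $\Gamma$ were treated in \cite[Theorem E]{CCEGSTW}. Using a selection theorem of Michael, Farah and Vaccaro \cite[Theorem 1.1]{FV} obtained \ref{C1} and \ref{C3} when $\dim X\le1$, and when $\dim X<\infty$ and $\cM\cong\cN\bar\otimes L(\mathbb F_\infty)$ for a finite factor $\cN$. Jekel, Ryder and White \cite[Theorem A]{JRW} have recently established continuous comparison for all II$_1$ factors and all compact Hausdorff spaces, by means of asymptotic freeness. They also settle the trace problem for the corresponding $W^*$-bundles, which was the motivation of \cite{FV}.

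Theorem \ref{thm:main} dispenses with the trace, with factoriality and with compactness, and it shows that no further algebras can be added. The main new cases are the infinite ones. In a $\sigma$-finite II$_\infty$ factor, two continuous families of projections are continuously equivalent as soon as they have the same trace function, although this function may be discontinuous and may take the value $\infty$. In a $\sigma$-finite type III factor, they are continuously equivalent as soon as they vanish at the same points. These facts are not formal consequences of contractibility of unitary groups. The group $\cU(B(\ell^2))$ is contractible, and yet Dixmier and Douady \cite{DD} found a continuous family of infinite rank projections, over an infinite-dimensional compact space, which is not continuously equivalent to a constant one.

We deduce the positive part of Theorem \ref{thm:main} from a statement about support projections $s(h)$ of positive elements. These projections need not vary continuously.

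\begin{theorem}\label{thm:supports}
Let $\cM$ be a diffuse $\sigma$-finite von Neumann algebra, let $X$ be a topological space, and let $h,k\colon X\to\cM$ be continuous functions whose values are positive contractions.
\begin{enumerate}
\item If $s(h(x))\precsim s(k(x))$ for all $x$, then there is $v\colon X\to\cM$ such that $v^*v=s(h)$, $vv^*\le s(k)$, and $vh$ is strongly continuous.
\item If $s(h(x))\sim s(k(x))$ for all $x$, then one can arrange in addition that $vv^*=s(k)$ and that $v^*k$ is strongly continuous.
\end{enumerate}
\end{theorem}

This extra generality applies to an older selection problem for unitaries. Popa and Takesaki \cite{PT} studied continuous cross-sections of the quotient map $\cU(\cM)\to\cU(\cM)/\cU(\cN)$ associated with an inclusion $\cN\subseteq\cM$. Ozawa \cite{Oz}, repairing their argument, constructed such sections under a strong stability (McDuff) hypothesis. The precise condition on $\cN$ is the following, whatever the types of the algebras and whether or not there is a conditional expectation.

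\begin{theorem}\label{thm:sections}
A $\sigma$-finite von Neumann algebra $\cN$ is diffuse if and only if, for every unital inclusion $\cN\subseteq\cM$ with $\cM$ $\sigma$-finite, the map $\cU(\cM)\to\cU(\cM)/\cU(\cN)$ has a continuous cross-section.
\end{theorem}

The proof of Theorem \ref{thm:supports} uses neither homotopy theory nor free independence. We repeatedly replace a contraction $a$ by
\[
a+\tfrac12(1-aa^*)w(1-a^*a),
\]
with $w$ close to zero in the weak topology. The increments are almost orthogonal, so the process converges at each point, and the limit satisfies Kadison's condition \cite{Kad} for an extreme point of the unit ball. In an infinite algebra such a point may be a proper coisometry where an isometry is wanted. We prevent this by separate arguments in the semifinite and type III cases.

Reaching extreme points through weakly small oscillations is an idea from convex integration and the Baire category method for differential inclusions (see \cite{Gro,DBP}). That absence of atoms can replace convexity in selection problems is known in measure theory from \cite{Fry,BC}.

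\subsection*{Summary of the paper}
Section \ref{S.2} collects the tools. Theorem \ref{thm:supports} is proved in Section \ref{S.3}, Theorem \ref{thm:main} in Section \ref{S.4}, and Theorem \ref{thm:sections} in Section \ref{S.5}. Section \ref{S.6} comments on the scope of the results.

\section{Preliminaries}\label{S.2}

\subsection{Von Neumann algebras}
We write $\cM_1$ for the closed unit ball of $\cM$. The algebra $\cM$ is \emph{diffuse} if it has no minimal projections, and \emph{$\sigma$-finite} if it has a faithful normal state. Both properties pass to non-zero corners. A projection $e$ is called $\sigma$-finite if $e\cM e$ is.

A $\sigma$-finite algebra $\cM$ will always act on a Hilbert space $H$ with a fixed separating vector $\xi$ of norm at most $1$. The formulas
\begin{equation}\label{eq:metrics}
\|(a-b)\xi\|\qquad\text{and}\qquad\|(a-b)\xi\|+\|(a-b)^*\xi\|
\end{equation}
define complete metrics on $\cM_1$, which induce the $\sigma$-strong and the $\sigma$-strong$^*$ topology respectively. We give $\cM_1$ the latter. Products, adjoints and continuous functional calculus of self-adjoint elements are then continuous. Operations on functions, and relations between functions, are always meant pointwise.

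If $a\cM b=0$, then there is a central projection $z$ with $za=0$ and $(1-z)b=0$, namely the central support of $b$. We also need the following inequality.

\begin{lemma}\label{lem:ball}
If $a,w\in\cM_1$, then $a+\frac12(1-aa^*)w(1-a^*a)\in\cM_1$.
\end{lemma}
\begin{proof}
Call this operator $b$. For unit vectors $\zeta,\eta$ put $\alpha=\min\{\|a\zeta\|,\|a^*\eta\|\}$. Then $\|(1-a^*a)\zeta\|^2\le1-\|a\zeta\|^2\le1-\alpha^2$, and likewise $\|(1-aa^*)\eta\|^2\le1-\alpha^2$. Hence $|\langle b\zeta,\eta\rangle|\le\alpha+\frac12(1-\alpha^2)\le1$.
\end{proof}

\subsection{Metrizable spaces}
Two standard devices will let us pass from local to global choices. The first appears in a similar role in \cite[Lemma 11]{Oz}.

\begin{lemma}\label{lem:time}
Let $X$ be metrizable and let $P\subseteq X\times[1,\infty)$. Suppose that each point of $X$ has an open neighborhood $O$ such that $O\times[T_O,\infty)\subseteq P$ for some $T_O\ge1$. Then $P$ contains the graph of a continuous function $t\colon X\to[1,\infty)$.
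\end{lemma}
\begin{proof}
Let $(\theta_O)$ be a locally finite partition of unity subordinate to these neighborhoods, and put $t=\sum_O T_O\theta_O$. For each $x$ there is $O$ with $\theta_O(x)>0$ and $T_O\le t(x)$.
\end{proof}

The second follows from Stone's theorem on $\sigma$-discrete refinements \cite[Theorem 4.4.1]{Eng}, since open subsets of metrizable spaces are cozero sets.

\begin{lemma}\label{lem:stone}
Let $\mathcal O$ be a family of open subsets of a metrizable space $Y$. There are families $\cV_m$, $m\in\bbN$, each consisting of pairwise disjoint open sets, such that $\bigcup_m\cV_m$ refines $\mathcal O$ and has the same union as $\mathcal O$. There are also continuous functions $\phi_m\colon Y\to[0,1]$ with $\{\phi_m>0\}=\bigcup\cV_m$.
\end{lemma}

\subsection{Weakly null paths of partial isometries}
We use the following result of Houdayer and Ueda, which is derived from \cite[Theorem 11.1]{HS}. For finite algebras it is immediate, since one can take a trace.

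\begin{theorem}[{\cite[Lemma 2.1]{HU}}]\label{thm:HU}
Every diffuse $\sigma$-finite von Neumann algebra has a faithful normal state whose centralizer is diffuse.
\end{theorem}

Diffuseness enters the proof of Theorem \ref{thm:supports} only through the next lemma.

\begin{lemma}\label{lem:path}
Let $e\sim f$ be non-zero projections in a diffuse $\sigma$-finite algebra $\cM$. There is a norm-continuous path $(w_t)_{t\ge1}$ in $\cM$, with $w_t^*w_t=e$ and $w_tw_t^*=f$, such that
\begin{enumerate}
\item\label{path1} $w_t\to0$ weakly as $t\to\infty$;
\item\label{path2} $\sup_t\|b_nw_t\zeta\|\to0$ for every $\zeta\in H$ and every bounded sequence $(b_n)$ in $\cM$ that converges strongly to $0$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $\psi$ be a faithful normal state on $e\cM e$ with diffuse centralizer. The centralizer contains a self-adjoint element $g$ whose distribution under $\psi$ is Lebesgue measure on $[0,1]$. Let $u_t=\exp(itg)\in\cU(e\cM e)$, fix $w$ with $w^*w=e$ and $ww^*=f$, and put $w_t=wu_t$. As $\psi$ is faithful, all spectral measures of $g$ on $eH$ are absolutely continuous. So \eqref{path1} follows from the Riemann--Lebesgue lemma.

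For \eqref{path2}, take any sequence $(t_n)$ and put $c_n=b_nw_{t_n}$. Then $c_n^*c_n\in e\cM e$. Since $u_{t_n}$ lies in the centralizer,
\[
\psi(c_n^*c_n)=\psi(w^*b_n^*b_nw)\longrightarrow0.
\]
Thus $|c_n|\to0$ strongly, and $\|c_n\zeta\|\to0$.
\end{proof}

\section{Selection of Partial Isometries}\label{S.3}

Until the proof of Theorem \ref{thm:supports} at the end of this section, $\cM$ is diffuse and $\sigma$-finite, $X$ is metrizable, and $h,k\colon X\to\cM_1$ are continuous with positive values. We put $p=s(h)$ and $q=s(k)$, and we define
\[
\Gamma(h,k)\coloneqq\{a\colon X\to\cM_1 : a\text{ is continuous and }a=qap\}.
\]
A \emph{tolerance} is a continuous function $\e\colon X\to(0,1]$. A \emph{test} is a pair $(\eta,\eta')$ of norm-continuous functions $X\to H$. For a finite set $\cF$ of tests and a function $a\colon X\to\cM$ we write
\[
|a|_\cF(x)\coloneqq\max_{(\eta,\eta')\in\cF}|\langle a(x)\eta(x),\eta'(x)\rangle|,
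\]
with value $0$ if $\cF$ is empty.

We first reach extreme points by a sequence that converges only pointwise.

\begin{proposition}\label{prop:extreme}
Let $a\in\Gamma(h,k)$, let $\cF$ be a finite set of tests, let $\e$ be a tolerance, and let $\zeta\colon X\to H$ be norm-continuous. There is a sequence $(a_n)_{n\ge0}$ in $\Gamma(h,k)$, converging pointwise to a function $b\colon X\to\cM_1$, such that
\begin{enumerate}[label=(\roman*)]
\item\label{e1} $|a_n-a|_\cF\le\e$ and $|\langle(a_m-a_n)\zeta,a_n\zeta\rangle|\le\e$ whenever $m\ge n$;
\item\label{e2} $(q-bb^*)\cM(p-b^*b)=0$ at every point of $X$;
\item\label{e3} if $\cM$ is of type III, then $\|(b-a)^*\xi\|\le3\e$.
\end{enumerate}
\end{proposition}

\begin{proof}
On the metrizable space $Y=X\times\cM_1$ consider the continuous functions
\[
l(x,c)=(1-cc^*)k(x),\qquad r(x,c)=h(x)(1-c^*c).
\]
Let $G=\{y\in Y:l(y)\cM r(y)\ne0\}$.

\begin{claim}\label{claim:local}
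For each $y_0\in G$ there are an open neighborhood $V$ of $y_0$, a number $\beta>0$, and a norm-continuous path $(w_t)_{t\ge1}$ in $\cM_1$ tending weakly to $0$, such that for all $y=(x,c)\in V$ and all $t\ge1$,
\begin{equation}\label{eq:gain}
\|l(y)w_tr(y)\xi\|\ge\beta.
\end{equation}
If $\cM$ is of type III, we can also require
\begin{equation}\label{eq:cost}
\|(l(y)w_tr(y))^*\xi\|\le\e(x)\beta.
\end{equation}
\end{claim}
\begin{proof}
Write $y_0=(x_0,c_0)$, $l_0=l(y_0)$ and $r_0=r(y_0)$. As $\lambda\downarrow0$, the projections $f_\lambda=\chi_{[\lambda,1]}(|l_0|)$ increase to $s(|l_0|)$. Hence $f_\lambda\cM s(r_0r_0^*)\ne0$ for some $\lambda>0$. Polar decomposition gives equivalent non-zero projections $e\le s(r_0r_0^*)$ and $f\le f_\lambda$. Since $er_0\ne0$ and $\xi$ is separating,
\[
\beta\coloneqq\tfrac12\lambda\|er_0\xi\|>0.
\]
If $\cM$ is of type III, then $f$ is an infinite orthogonal sum of projections equivalent to $f$. These tend strongly to $0$. Replacing $f$ by one of them, we may assume in this case that $\|fl_0^*\xi\|<\e(x_0)\beta$.

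Take the path given by Lemma \ref{lem:path} for $e$ and $f$. For every $t$ we have $\|l_0w_tr_0\xi\|\ge\lambda\|w_tr_0\xi\|=2\beta$. Moreover,
\[
\|l(y)w_tr(y)\xi-l_0w_tr_0\xi\|\le\|(r(y)-r_0)\xi\|+\|(l(y)-l_0)w_tr_0\xi\|.
\]
By Lemma \ref{lem:path}\eqref{path2}, the right-hand side tends to $0$ as $y\to y_0$, uniformly in $t$. This gives \eqref{eq:gain} near $y_0$. The left-hand side of \eqref{eq:cost} is at most $\|fl(y)^*\xi\|$, which is continuous in $y$ and independent of $t$. So in the type III case \eqref{eq:cost} also holds near $y_0$.
\end{proof}

Apply Lemma \ref{lem:stone} to the neighborhoods given by the claim, obtaining $\cV_m$ and $\phi_m$. Each $V\in\cV_m$ inherits a number $\beta_V$ and a path $(w^V_t)$ from a neighborhood containing it. Define $D_m\colon Y\times[1,\infty)\to\cM_1$ by
\[
D_m(y,t)=\begin{cases}
\frac12\phi_m(y)\,l(y)w_t^Vr(y)&\text{if }y\in V\in\cV_m,\\
0&\text{if }\phi_m(y)=0.
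\end{cases}
\]
The function $D_m$ is continuous, and for every $y_0\in Y$,
\begin{equation}\label{eq:null}
D_m(y,t)\to0\text{ weakly as }(y,t)\to(y_0,\infty).
\end{equation}
Indeed, on each open set $V\in\cV_m$ both assertions follow from the formula, because $y\mapsto r(y)\eta$ and $y\mapsto l(y)^*\eta$ are norm-continuous for $\eta\in H$. At the zeros of $\phi_m$ they follow from $\|D_m(y,t)\|\le\phi_m(y)$.

Fix a sequence $(m_n)_{n\ge0}$ in which each natural number occurs infinitely often. Starting with $a_0=a$, define recursively
\[
d_n(x)=D_{m_n}\big((x,a_n(x)),t_n(x)\big),\qquad a_{n+1}=a_n+d_n.
\]
Here $t_n\colon X\to[1,\infty)$ is a continuous function chosen so that
\begin{multline}\label{eq:small}
|d_n|_\cF+\sum_{j\le n}|\langle d_n\zeta,a_j\zeta\rangle|\\
+\sum_{j<n}\big(|\langle d_n\xi,d_j\xi\rangle|+|\langle d_n^*\xi,d_j^*\xi\rangle|\big)<2^{-n-1}\e^2.
\end{multline}
The left-hand side only involves the values of $d_n$ on finitely many tests that have already been defined. Hence $t_n$ exists by \eqref{eq:null} and Lemma \ref{lem:time}. By Lemma \ref{lem:ball} the values of $a_{n+1}$ are contractions, and $a_n=qa_np$ implies $d_n=qd_np$. Thus $a_{n+1}\in\Gamma(h,k)$. Summing \eqref{eq:small} gives \ref{e1}.

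For the rest of the proof we evaluate at a fixed $x\in X$. Expanding the square and using \eqref{eq:small}, we get for $m>n$
\begin{equation}\label{eq:pyth}
\Big|\,\|(a_m-a_n)\xi\|^2-\sum_{n\le j<m}\|d_j\xi\|^2\Big|\le2^{-n}\e^2.
\end{equation}
The same inequality holds for the adjoints. Taking $n=0$ shows that $\sum_j\|d_j\xi\|^2\le5$ and $\sum_j\|d_j^*\xi\|^2\le5$. It then follows from \eqref{eq:pyth} that $(a_n\xi)$ and $(a_n^*\xi)$ are Cauchy. So $a_n(x)$ converges in $\cM_1$ to some $b(x)\in q(x)\cM p(x)$.

Suppose that $y=(x,b(x))$ belongs to $G$. Then $y\in V$ for some $m$ and some $V\in\cV_m$. For all large $n$, the point $y_n=(x,a_n(x))$ lies in $V$ and $\phi_m(y_n)\ge\phi_m(y)/2$. By \eqref{eq:gain},
\[
\|d_n(x)\xi\|\ge\phi_m(y)\beta_V/4>0
\]
for all large $n$ with $m_n=m$. This contradicts $\sum_n\|d_n\xi\|^2\le5$. Therefore $(1-bb^*)k\cM h(1-b^*b)=0$. As $k\cM h$ is weakly dense in $q\cM p$, we obtain \ref{e2}.

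If $\cM$ is of type III, then \eqref{eq:gain} and \eqref{eq:cost} give $\|d_j^*\xi\|\le\e\|d_j\xi\|$ for all $j$. The version of \eqref{eq:pyth} for adjoints yields $\|(b-a)^*\xi\|^2\le5\e^2+\e^2$, and \ref{e3} follows.
\end{proof}

Next we use the comparison hypothesis to make the limit nearly isometric on $p$, and we return to continuous functions.

\begin{proposition}\label{prop:approx}
Suppose that $p(x)\precsim q(x)$ for all $x$. For every $a\in\Gamma(h,k)$, every finite set $\cF$ of tests and every tolerance $\e$, there is $c\in\Gamma(h,k)$ such that
\[
|c-a|_\cF\le\e\qquad\text{and}\qquad\|ch\xi\|^2\ge\|h\xi\|^2-\e.
\]
\end{proposition}

\begin{proof}
Decompose $\cM$, and accordingly $H$ and $\xi$, into semifinite and type III parts. Solutions for the two parts with tolerance $\e/2$ add up to a solution for $\cM$. We may thus assume that $\cM$ is semifinite or of type III.

Put $\zeta=h\xi$. It is enough to find a sequence $(a_n)$ in $\Gamma(h,k)$, converging pointwise to a function $b$, such that
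\begin{gather}
|a_n-a|_\cF\le\e,\qquad|\langle(a_m-a_n)\zeta,a_n\zeta\rangle|\le\e/2\quad(m\ge n),\label{eq:goal1}\\
\|b\zeta\|^2>\|\zeta\|^2-\e/2.\label{eq:goal2}
\end{gather}
Indeed, the open sets $O_n=\{\|a_n\zeta\|^2>\|\zeta\|^2-\e/2\}$ then cover $X$. Let $(\theta_n)$ be a locally finite partition of unity with $\theta_n$ vanishing off $O_n$, and put $c=\sum_n\theta_na_n$. Then $c\in\Gamma(h,k)$ and $|c-a|_\cF\le\e$. On $O_n$ we have $\re\langle a_m\zeta,a_n\zeta\rangle\ge\|\zeta\|^2-\e$ for all $m\ge n$. Consequently
\[
\|c\zeta\|^2=\sum_{m,n}\theta_m\theta_n\re\langle a_m\zeta,a_n\zeta\rangle\ge\|\zeta\|^2-\e.
\]

\begin{claim}
Such a sequence exists if $\cM$ is semifinite.
\end{claim}
\begin{proof}
Choose finite projections $e_1\le e_2\le\cdots$ with supremum $1$, and interpolate linearly to get a path $(e_t)_{t\ge1}$. The positive contractions
\[
g_t(x)=h(x)^{1/t}\,e_t\,h(x)^{1/t}
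\]
depend continuously on $(x,t)$. The support of $g_t(x)$ lies under $p(x)$, and it is finite because it is subequivalent to $e_n$ for $n\ge t$.

Fix $x_0\in X$ and $\eta\in p(x_0)H$. For $t\ge T\ge1$ we have
\[
\|(1-g_t(x))\eta\|\le2\|(1-h(x)^{1/T})\eta\|+\|(1-e_t)\eta\|.
\]
Letting $(x,t)\to(x_0,\infty)$ and then $T\to\infty$, we see that $g_t(x)\eta\to\eta$ as $(x,t)\to(x_0,\infty)$. This applies to the vector $\zeta(x_0)$, and to $a(x_0)^*\eta'(x_0)$ whenever $\eta'$ is the second entry of a test in $\cF$. By Lemma \ref{lem:time} there is therefore a continuous function $g$, of the form $g(x)=g_{t(x)}(x)$, such that
\[
|ag-a|_\cF\le\e/2\qquad\text{and}\qquad\|g\zeta\|^2>\|\zeta\|^2-\e/2.
\]

We have $ag\in\Gamma(g,k)\subseteq\Gamma(h,k)$. Apply Proposition \ref{prop:extreme} to $ag\in\Gamma(g,k)$ with tolerance $\e/2$. The resulting sequence satisfies \eqref{eq:goal1}. Let $b$ be its limit and let $p'=s(g)$. At each point of $X$, condition \ref{e2} provides a central projection $z$ with
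\[
zbb^*=zq\qquad\text{and}\qquad(1-z)b^*b=(1-z)p'.
\]
In particular $zb$ is a partial isometry, and $zp'\precsim zq\sim zb^*b\le zp'$. As $p'$ is finite, $zb^*b=zp'$. Hence $b^*b=p'$, so $\|b\zeta\|=\|p'\zeta\|\ge\|g\zeta\|$. This proves \eqref{eq:goal2}.
\end{proof}

\begin{claim}
Such a sequence exists if $\cM$ is of type III.
\end{claim}
\begin{proof}
We first find a tolerance $\rho$ such that, for all $x\in X$ and all central projections $z$,
\begin{equation}\label{eq:central}
\|zk(x)\xi\|\le\rho(x)\quad\Longrightarrow\quad\|z\zeta(x)\|^2<\e(x)/2.
\end{equation}
We apply Lemma \ref{lem:time} with $\rho=1/t$. If its hypothesis failed at $x_0$, there would be points $x_n\to x_0$ and central projections $z_n$ with $\|z_nk(x_n)\xi\|\to0$ and $\|z_n\zeta(x_n)\|^2\ge\e(x_n)/2$. A weak cluster point $z$ of $(z_n)$ would be a central element with
\[
zk(x_0)\xi=0\qquad\text{and}\qquad\langle z\zeta(x_0),\zeta(x_0)\rangle\ge\e(x_0)/2.
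\]
The first relation gives $zq(x_0)=0$. Since $p(x_0)\precsim q(x_0)$, it follows that $zp(x_0)=0$, contradicting the second relation. So $\rho$ exists.

Put $\delta=\e/(2+2|a|_\cF)$ and $a'=(1-\delta)a$, so that $|a'-a|_\cF\le\e/2$. Apply Proposition \ref{prop:extreme} to $a'\in\Gamma(h,k)$ with tolerance $\delta\rho/3\le\e/2$. The resulting sequence satisfies \eqref{eq:goal1}, and its limit $b$ satisfies $\|(b-a')^*\xi\|\le\delta\rho$.

At a given point of $X$, use \ref{e2} to choose a central projection $z$ with $zbb^*=zq$ and $(1-z)b^*b=(1-z)p$. Then $\|zb^*\xi\|=\|zq\xi\|$, while $\|z(a')^*\xi\|\le(1-\delta)\|zq\xi\|$. Therefore
\[
\delta\|zk\xi\|\le\delta\|zq\xi\|\le\|z(b-a')^*\xi\|\le\delta\rho.
\]
By \eqref{eq:central} we have $\|z\zeta\|^2<\e/2$. Hence
\[
\|b\zeta\|^2\ge\|(1-z)b\zeta\|^2=\|(1-z)\zeta\|^2>\|\zeta\|^2-\e/2.\qedhere
\]
\end{proof}
The two claims complete the proof of the proposition.
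\end{proof}

Iterating Proposition \ref{prop:approx} gives exact solutions, and these can be taken weakly close to any prescribed element of $\Gamma(h,k)$.

\begin{theorem}\label{thm:density}
Suppose that $p(x)\precsim q(x)$ for all $x$. Let $a\in\Gamma(h,k)$, let $\cF$ be a finite set of tests and let $\e$ be a tolerance. There is $v\colon X\to\cM_1$ such that $vh$ is strongly continuous and
\[
v^*v=p,\qquad vv^*\le q,\qquad|v-a|_\cF\le\e.
\]
If $p(x)\sim q(x)$ for all $x$, one can arrange in addition that $vv^*=q$ and that $v^*k$ is strongly continuous.
\end{theorem}

\begin{proof}
Put $c_0=a$. For $n\ge1$ we choose $c_n\in\Gamma(h,k)$ with $|c_n-c_{n-1}|_{\cF_n}\le2^{-n}\e$, where
\[
\cF_n=\cF\cup\{(h\xi,c_jh\xi),\ (c_j^*k\xi,k\xi):j<n\}.
\]
For odd $n$ we use Proposition \ref{prop:approx} to ensure that $\|c_nh\xi\|^2\ge\|h\xi\|^2-2^{-n}$. For even $n$, if $p(x)\sim q(x)$ for all $x$, we apply the same proposition to $c_{n-1}^*\in\Gamma(k,h)$, with the entries of the tests interchanged, to ensure that $\|c_n^*k\xi\|^2\ge\|k\xi\|^2-2^{-n}$. Otherwise we put $c_n=c_{n-1}$ for even $n$.

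If $n$ is odd and $m>n$, then
\begin{align*}
\|(c_m-c_n)h\xi\|^2&=\|c_mh\xi\|^2-\|c_nh\xi\|^2-2\re\langle(c_m-c_n)h\xi,c_nh\xi\rangle\\
&\le3\cdot2^{-n}.
\end{align*}
So the whole sequence $(c_nh\xi)$ converges uniformly on $X$. In particular $c_n(x)h(x)$ converges strongly for each $x$. The range of $h(x)$ is dense in $p(x)H$ and $c_n=c_np$, so $c_n(x)$ converges strongly to a contraction $v(x)\in q(x)\cM p(x)$. Clearly $|v-a|_\cF\le\e$.

The function $vh\xi$ is a uniform limit of continuous functions, so $vh$ is strongly continuous. We also have $\|vh\xi\|=\|h\xi\|$, that is, $(1-v^*v)^{1/2}h\xi=0$. Since $\xi$ is separating, $(1-v^*v)h=0$. Thus $v^*v=p$, and $vv^*$ is a projection under $q$.

In the case of equivalence, the same argument with even $n$ shows that $c_n(x)^*$ converges strongly, necessarily to $v(x)^*$, that $v^*k$ is strongly continuous, and that $vv^*=q$.
\end{proof}

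\begin{proof}[Proof of Theorem \ref{thm:supports}]
Let $X_0\subseteq\cM_1\times\cM_1$ be the set of all pairs $(h_0,k_0)$ of positive contractions with $s(h_0)\precsim s(k_0)$, or with $s(h_0)\sim s(k_0)$ for the second assertion. This space is metrizable. Apply Theorem \ref{thm:density} to the two coordinate functions on $X_0$, with $a=0$. Then compose the resulting function with $(h,k)\colon X\to X_0$.
\end{proof}

\section{Comparison of Projections}\label{S.4}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Assume \ref{a}. A bounded function into a direct product is continuous, or strongly continuous, exactly when all its coordinates are. It is therefore enough to check \ref{C1} and \ref{C2} in each algebra of the product. For $\bbC$ take $v=p$. For a diffuse $\sigma$-finite algebra apply Theorem \ref{thm:supports} with $h=p$ and $k=q$, noting that $vp=v$ and $v^*q=v^*$. To obtain \ref{C3}, add the functions given by \ref{C2} for the pairs $(p,q)$ and $(1-p,1-q)$. This proves \ref{b}, and \ref{b} clearly implies \ref{c}.

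Now assume that \ref{a} fails. Every von Neumann algebra is the direct product of a diffuse algebra and a family of type I factors. So either $\cM$ has a direct summand $B(K)$ with $\dim K\ge2$, or $\cM$ is not a direct product of $\sigma$-finite algebras. In each case we construct a compact Hausdorff space $X$ with $\dim X\le2$ and continuous, pointwise unitarily equivalent $p,q\colon X\to\Proj(\cM)$ for which no strongly continuous $v$ satisfies
\begin{equation}\label{eq:sub}
v^*v=p\qquad\text{and}\qquad vv^*\le q.
\end{equation}
This refutes \ref{C1}, \ref{C2} and \ref{C3} at once.

In the first case, let $X\cong S^2$ be the space of rank one projections with range in a fixed two-dimensional subspace of $K$. Put $q(x)=x$, and let $p$ be a constant rank one projection. A strongly continuous solution of \eqref{eq:sub} would give a nowhere vanishing section of the Hopf line bundle, and there is none.

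For the second case we need the following standard observation.

\begin{claim}
If $\cM$ is not a direct product of $\sigma$-finite algebras, then it contains an uncountable family of mutually orthogonal, mutually equivalent, non-zero $\sigma$-finite projections.
\end{claim}
\begin{proof}
Remove from $\cM$ a maximal orthogonal family of $\sigma$-finite direct summands. What remains is non-zero, so we may assume that $\cM$ has no non-zero $\sigma$-finite direct summand. Let $e$ be the support of a normal state, let $(e_j)_{j\in J}$ be a maximal orthogonal family of projections equivalent to $e$, and put $r=1-\sum_je_j$. Since $e\not\precsim r$, the comparison theorem gives a non-zero central projection $z$ with $zr\precsim ze$. If $J$ were countable, then $z=zr+\sum_jze_j$ would be $\sigma$-finite.
\end{proof}

The base space will be the familiar compact space associated with Sierpi\'nski's partition \cite{Sie}. Fix $T\subseteq\bbR$ of cardinality $\aleph_1$ and a well-ordering $\prec$ of $T$. Let $X$ consist of all sets $A\subseteq T$ on which $\prec$ coincides with the order of $\bbR$ or with its reverse. This is a closed subset of $\{0,1\}^T$, hence a zero-dimensional compact Hausdorff space. Each $A\in X$ is countable, because well-ordered subsets of $\bbR$ are countable. On the other hand, every infinite subset of $T$ contains an infinite member of $X$: choose a $\prec$-increasing sequence in it and pass to a monotone subsequence.

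Index a subfamily of the projections from the claim as $(e_j)_{j\in T\sqcup D}$, where $D$ is countably infinite. Define
\[
q=\sum_{j\in D}e_j,\qquad p(A)=q+\sum_{j\in A}e_j\quad(A\in X).
\]
The function $p$ is continuous, since $\sum_j\omega(e_j)<\infty$ for every normal state $\omega$. Each $p(A)$ is unitarily equivalent to $q$, because some permutation of $T\sqcup D$ carries $A\sqcup D$ onto $D$.

Suppose that $v$ is strongly continuous and satisfies \eqref{eq:sub}. As $q$ is $\sigma$-finite, there is a normal state $\omega$ with support $q$. For $j\in T$ put
\[
f_j(A)=\omega(v(A)e_jv(A)^*).
\]
In the GNS representation of $\omega$ this is the squared norm of the weakly continuous function $A\mapsto e_jv(A)^*\xi_\omega$. Hence $f_j$ is lower semicontinuous. If $j\in A$, then $v(A)e_jv(A)^*$ is a non-zero projection under $q$, so $f_j(A)>0$. Thus $f_j$ has a minimum $\gamma_j>0$ on the compact set $\{A\in X:j\in A\}$. For each $A\in X$ we get
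\[
\sum_{j\in A}\gamma_j\le\omega(v(A)v(A)^*)\le1.
\]
Since $T$ is uncountable, $\{j:\gamma_j>1/n\}$ is infinite for some $n$. This set contains an infinite $A\in X$, which is a contradiction.
\end{proof}

Theorem \ref{thm:density} also gives a relative version of continuous comparison.

\begin{corollary}\label{cor:extension}
Let $\cM$ be diffuse and $\sigma$-finite, and let $A$ be a closed subset of a metrizable space $X$. Under the hypothesis of \ref{C2} or of \ref{C3}, every continuous solution defined on $A$ extends to a continuous solution on $X$.
\end{corollary}
\begin{proof}
It suffices to treat \ref{C2}, since a unitary solution $u$ splits as $up+u(1-p)$. We may assume that $A\ne\emptyset$ and that $X$ has diameter at most $1$. The second metric in \eqref{eq:metrics} comes from a norm, and $\cM_1$ is convex. By Dugundji's theorem \cite{Dug}, the given solution extends to a continuous $a\colon X\to\cM_1$. Replacing $a$ by $qap$, we may assume that $a\in\Gamma(p,q)$.

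Apply Theorem \ref{thm:density} over $X\setminus A$, with the tests $(\xi,a\xi)$ and $(a^*\xi,\xi)$ and the tolerance $\dist(\cdot,A)$. It gives a continuous solution $v$ on $X\setminus A$ with
\begin{align*}
\|(v-a)\xi\|^2&\le\|p\xi\|^2-\|a\xi\|^2+2\dist(\cdot,A),\\
\|(v-a)^*\xi\|^2&\le\|q\xi\|^2-\|a^*\xi\|^2+2\dist(\cdot,A).
\end{align*}
The right-hand sides are continuous on $X$ and vanish on $A$. Setting $v=a$ on $A$ therefore gives a continuous function.
\end{proof}

With $X=\cU(\cM)\times[0,1]$ and $p=q=1$, the corollary recovers Jekel's theorem \cite{Jek} that the unitary group of a separable II$_1$ factor is contractible.

\section{Cross-Sections for Quotients of Unitary Groups}\label{S.5}

Here we use Michael's convex selection theorem \cite[Theorem 3.2$''$ and Proposition 1.4]{Mic}. It states that a lower semicontinuous map from a paracompact space to the non-empty closed convex subsets of a Banach space has a continuous selection, whose value at one point can be prescribed.

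\begin{proof}[Proof of Theorem \ref{thm:sections}]
Suppose that $\cN\subseteq\cM$ is diffuse, and normalize $\xi$ to be a unit vector. The coset space $X=\cU(\cM)/\cU(\cN)$ is metrizable, being the quotient of a metrizable group by a closed subgroup. For $x=u\,\cU(\cN)$ put $E_x=u\cN_1$. Call $b\colon X\to\cM_1$ a \emph{field} if it is continuous and $b(x)\in E_x$ for all $x$.

\begin{claim}
There are fields $b_1,b_2,\dots$ with $\bigvee_ns(b_nb_n^*)=1$ at every point of $X$.
\end{claim}
\begin{proof}
Embed $\cM_1$ affinely in $H\oplus H$ by $a\mapsto(a\xi,a^*\xi)$. The sets $E_x$ become closed and convex. The map $x\mapsto E_x$ is lower semicontinuous, because the quotient map is open. By Michael's theorem, for each $x$ there is a field whose value at $x$ is unitary. Thus, for fixed $j\ge1$, the open sets $\{\|b^*\xi\|>1-1/j\}$, with $b$ a field, cover $X$.

Apply Lemma \ref{lem:stone} to this cover, and choose for each $V\in\cV_m$ a field $b_V$ with $\|b_V^*\xi\|>1-1/j$ on $V$. The function equal to $\phi_mb_V$ on each $V\in\cV_m$, and to $0$ elsewhere, is a field. Enumerate the fields obtained for all $m$ and $j$ as $(b_n)$. At any point of $X$, the projection $f=\bigvee_ns(b_nb_n^*)$ satisfies $\|f\xi\|>1-1/j$ for every $j$. Hence $f\xi=\xi$ and $f=1$.
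\end{proof}

Let $(e_{ij})$ be the matrix units of $B(\ell^2)$, and put $\widetilde\cN=\cN\bar\otimes B(\ell^2)$. This algebra is diffuse and $\sigma$-finite. The row
\[
R(x)=\sum_{n\ge1}2^{-n}b_n(x)\otimes e_{1n}\in\cM\bar\otimes B(\ell^2)
\]
is a contraction that depends continuously on $x$, and its left support is $h\coloneqq1\otimes e_{11}$. Let $R=Wk$ be its pointwise polar decomposition. For $u\in x$ we have $(u^*\otimes1)R(x)\in\widetilde\cN$. Hence $k(x)$ and $(u^*\otimes1)W(x)$ lie in $\widetilde\cN$, and $s(k(x))\sim h$ in $\widetilde\cN$.

By Theorem \ref{thm:supports} there is a strongly continuous $v\colon X\to\widetilde\cN$ with $v^*v=h$ and $vv^*=s(k)$. Then
\[
W(x)v(x)=\sigma(x)\otimes e_{11}
\]
for a unitary $\sigma(x)$ in the coset $x$. To see that $\sigma$ is continuous, fix $x_0\in X$. For every vector $\eta$,
\[
\|(W(x)-W(x_0))k(x_0)\eta\|\le\|(k(x_0)-k(x))\eta\|+\|(R(x)-R(x_0))\eta\|.
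\]
So $W(x)\to W(x_0)$ strongly on the closure of the range of $k(x_0)$ as $x\to x_0$. This closure is the range of $v(x_0)$. Therefore $Wv$ is strongly continuous at $x_0$, and $\sigma$ is a continuous cross-section.

Conversely, suppose that $\cN$ is not diffuse, so that it has a direct summand $B(K)$ with $K\ne0$ separable. Let $\cM=\cN\bar\otimes L^\infty[0,1]$, which is diffuse and $\sigma$-finite. If $\sigma$ were a continuous cross-section, then $\pi(g)=\sigma(g\,\cU(\cN))^*g$ would define a continuous map $\pi\colon\cU(\cM)\to\cU(\cN)$ with
\[
\pi(gu)=\pi(g)u,\qquad g\in\cU(\cM),\ u\in\cU(\cN).
\]
Cutting down to the summand gives such a map for $B(K)$. It is thus enough to rule out $\pi$ when $\cN=B(K)$.

If $\dim K<\infty$, then $\pi(1)^*\pi$ is a retraction of $\cU(\cM)$ onto the non-contractible group $\cU(B(K))$. This is impossible, since $(g,t)\mapsto g\chi_{[t,1]}+\chi_{[0,t)}$ contracts $\cU(\cM)$.

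If $\dim K=\infty$, we use an example of the kind introduced in \cite{DD}. Write $K=\bigoplus_n\bbC^2$, identify $S^2$ with the rank one projections on $\bbC^2$, and put $q(x)=\bigoplus_nx_n$ for $x\in(S^2)^\bbN$. By Theorem \ref{thm:main} there is a continuous $v\colon(S^2)^\bbN\to\cM$ with $v^*v=1$ and $vv^*=q$. Given $x$, choose an isometry $w\in B(K)$ with $ww^*=q(x)$, and set
\[
S(x)=w\,\pi(v(x)^*w)^*\in B(K).
\]
This is an isometry with range $q(x)K$, and by equivariance of $\pi$ it does not depend on $w$. If $x^{(i)}\to x$, there are block diagonal unitaries $u_i\to1$ with $u_iq(x)u_i^*=q(x^{(i)})$. Computing $S(x^{(i)})$ with $u_iw$ shows that $S$ is strongly continuous.

Fix a unit vector $\eta\in K$. By compactness there is $n$ such that the first $n$ components of $S(x)\eta$ never vanish simultaneously. Freezing the remaining coordinates of $x$, we obtain a nowhere vanishing section of the product of $n$ Hopf line bundles over $(S^2)^n$. This is impossible, because the Euler class of that bundle is non-zero.
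\end{proof}

\section{Concluding remarks}\label{S.6}

In \ref{C1} we asked only for strong continuity of $v$. For an algebra as in Theorem \ref{thm:main}\ref{a}, one can always make $v^*$ strongly continuous as well if and only if $\cM$ is the direct sum of a finite algebra and a type III algebra. In a finite algebra the two notions of continuity agree. In a type III algebra, $p\precsim q$ implies $p\oplus q\sim q\oplus0$ in $M_2(\cM)$, and we can take the upper left entry of a solution of \ref{C2} for this pair. In all remaining cases $\cM$ contains mutually orthogonal, mutually equivalent, non-zero finite projections $e_0,e_1,\dots$. On $X=\bbN\cup\{\infty\}$ let $p(n)=e_n$, $p(\infty)=0$ and $q\equiv e_0$. Every solution then has $v(n)v(n)^*=e_0$ and $v(\infty)=0$, so $v^*$ is not strongly continuous.

For an arbitrary $\sigma$-finite algebra, Theorem \ref{thm:main} disposes of the diffuse summand. Whether two given pointwise equivalent families are continuously equivalent is thus decided in the type I factor summands. There it is the classical isomorphism problem for continuous fields of Hilbert spaces \cite{DD}.

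Finally, our arguments rely on the algebra being the same at all points of $X$. In Claim \ref{claim:local} a single weakly null path serves a whole neighborhood, uniformly in its parameter. We make no claim about $W^*$-bundles that are not locally trivial, for which we refer to \cite{JRW}.

\begin{thebibliography}{CCE+}

\bibitem[BC]{BC} A. Bressan and G. Colombo, \emph{Extensions and selections of maps with decomposable values}, Studia Math. \textbf{90} (1988), 69--86.

\bibitem[CCE+]{CCEGSTW} J. Carri\'on, J. Castillejos, S. Evington, J. Gabe, C. Schafhauser, A. Tikuisis and S. White, \emph{Tracially complete $C^*$-algebras}, arXiv:2310.20594.

\bibitem[DBP]{DBP} F. S. De Blasi and G. Pianigiani, \emph{A Baire category approach to the existence of solutions of multivalued differential equations in Banach spaces}, Funkcial. Ekvac. \textbf{25} (1982), 153--162.

\bibitem[DD]{DD} J. Dixmier and A. Douady, \emph{Champs continus d'espaces hilbertiens et de $C^*$-alg\`ebres}, Bull. Soc. Math. France \textbf{91} (1963), 227--284.

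\bibitem[Dug]{Dug} J. Dugundji, \emph{An extension of Tietze's theorem}, Pacific J. Math. \textbf{1} (1951), 353--367.

\bibitem[Eng]{Eng} R. Engelking, \emph{General Topology}, 2nd ed., Heldermann, Berlin, 1989.

\bibitem[FV]{FV} I. Farah and A. Vaccaro, \emph{Continuous selection of unitaries in II$_1$ factors}, arXiv:2501.01272.

\bibitem[Fry]{Fry} A. Fryszkowski, \emph{Continuous selections for a class of non-convex multivalued maps}, Studia Math. \textbf{76} (1983), 163--174.

\bibitem[Gro]{Gro} M. Gromov, \emph{Partial Differential Relations}, Springer, Berlin, 1986.

\bibitem[HS]{HS} U. Haagerup and E. St{\o}rmer, \emph{Equivalence of normal states on von Neumann algebras and the flow of weights}, Adv. Math. \textbf{83} (1990), 180--262.

\bibitem[HU]{HU} C. Houdayer and Y. Ueda, \emph{Asymptotic structure of free product von Neumann algebras}, Math. Proc. Cambridge Philos. Soc. \textbf{161} (2016), 489--516; arXiv:1503.02460.

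\bibitem[Jek]{Jek} D. Jekel, \emph{The unitary group of a II$_1$ factor is SOT-contractible}, arXiv:2508.05834.

\bibitem[JRW]{JRW} D. Jekel, M. Ryder and S. White, \emph{Selfless $W^*$-bundles}, arXiv:2612.41588.

\bibitem[Kad]{Kad} R. V. Kadison, \emph{Isometries of operator algebras}, Ann. of Math. (2) \textbf{54} (1951), 325--338.

\bibitem[Mic]{Mic} E. Michael, \emph{Continuous selections. I}, Ann. of Math. (2) \textbf{63} (1956), 361--382.

\bibitem[Oza]{Oz} N. Ozawa, \emph{Contractibility of the automorphism group of a von Neumann algebra}, arXiv:2412.17564.

\bibitem[PT]{PT} S. Popa and M. Takesaki, \emph{The topological structure of the unitary and automorphism groups of a factor}, Comm. Math. Phys. \textbf{155} (1993), 93--101.

\bibitem[Sie]{Sie} W. Sierpi\'nski, \emph{Sur un probl\`eme de la th\'eorie des relations}, Ann. Scuola Norm. Sup. Pisa (2) \textbf{2} (1933), 285--287.

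\end{thebibliography}

\end{document}
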